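# Optimal Input Assumptions for Synthesis: Existence and Exact Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenguier characterised three kinds of optimal assumptions for reactive synthesis, and gave algorithms for two of them. We settle the remaining case, in which the assumption constrains only the inputs. Optimal input assumptions need not exist. They always exist when the specification is a union of an open and a closed set, and this topological condition is sharp. Under this condition one can be computed in polynomial time from a deterministic parity automaton. In general, deciding existence is EXPTIME-complete for deterministic parity automata and 3EXPTIME-complete for LTL. When an optimal assumption exists, a finite-state controller attains one. Exponential and triply exponential size, respectively, are sufficient and in the worst case necessary.

## 1. Introduction

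Let $I$ and $O$ be finite nonempty alphabets. In each round a controller emits an output and then receives an input. A *specification* is a set $L\subseteq(O\times I)^\omega$, and a *strategy* is a map $\sigma:I^*\to O$. On the input word $u=u_0u_1\cdots$, the strategy produces the play $\sigma[u]=(\sigma(u_{<j}),u_j)_{j\ge0}$. Its *winning set* is
$$W(\sigma)=\{u\in I^\omega:\sigma[u]\in L\}.$$

We say that $\sigma$ *covers* $X\subseteq I^\omega$ if $X\subseteq W(\sigma)$. The input assumption $X$ is *sufficient* if some strategy covers it. It is *optimal* if it is maximal under inclusion among the sufficient sets. Thus the optimal assumptions are the maximal winning sets. A strategy is *optimal* if its winning set is.

### Previous results

Brenguier [4] showed that optimal general, ensurable and input assumptions correspond, respectively, to strongly winning, admissible and remorsefree-admissible strategies. The last are our optimal strategies. He computes assumptions of the first two kinds in polynomial time with an oracle for parity games. The recent polynomial-time algorithms for parity games (see [7]) remove the oracle. For input assumptions, [4] proves the correspondence and shows that there can be infinitely many optima. It gives no existence criterion and no algorithm.

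Three other lines of work are relevant.

- **A greatest sufficient input assumption.** One exists exactly when there is a dominant strategy in the sense of Damm and Finkbeiner [8], or a good-enough strategy in the sense of Almagor and Kupferman [1]. Deciding this is 2EXPTIME-complete for LTL. These procedures produce no optimum when the optima are incomparable.
- **Best-effort synthesis.** Here controllers are compared against environment *strategies* rather than input words. Aminof, De Giacomo and Rubin [2] show that best-effort controllers always exist and can be computed in doubly exponential time for LTL.
- **Imperfect information.** Brenguier, Pauly, Raskin and Sankur [5] show that, in general games with imperfect information, admissible strategies are guaranteed to exist only for closed objectives. They also study decision problems about existence in regular games. Our setting corresponds to a fully informed controller facing a blind environment.

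We do not claim existence for closed specifications as new. Nor do we claim bare decidability, which follows from Rabin's theorem. To our knowledge, the exact existence threshold and the complexity and size bounds below are new.

### New results

We use the product topology on infinite words, in which closed sets are safety properties and open sets are reachability properties. Call a language **simple** if it is the union of an open set and a closed set. Equivalently, it is an implication between two safety properties.

We write DPA for deterministic parity automaton and NBA for nondeterministic Büchi automaton. The number of priorities is unrestricted.

**Theorem 1 (existence threshold).**

- **(a)** If $L$ is simple, every sufficient assumption is contained in an optimal one.
- **(b)** Given a DPA for a simple $L$, one can compute in polynomial time an optimal strategy that is positional on the DPA. Its winning set is recognised by a DPA on the same states.
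- **(c)** There is a specification $L_{\rm stop}$ with no optimal assumption. It is the intersection of an open and a closed set, and has a three-state deterministic Büchi automaton. Moreover, it is a continuous preimage of every language that is not simple.

Consequently, a class of languages closed under continuous preimages guarantees optimal assumptions if and only if all its members are simple.

**Theorem 2 (automata).**

- **(a)** Given a DPA for $L$ and an NBA for $H\subseteq I^\omega$, one can decide in exponential time whether some optimal assumption contains $H$. If so, one can construct in exponential time a DPA for such an assumption and a finite-state strategy covering it.
- **(b)** Deciding whether an optimal assumption exists is EXPTIME-complete. Hardness holds over fixed alphabets, for deterministic Büchi automata whose language is the intersection of an open and a closed set.
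- **(c)** There are such automata, of size polynomial in $n$, that have optimal assumptions, but for which every optimal strategy and every NBA for an optimal assumption needs at least $2^n$ states.

**Theorem 3 (LTL).** If $L$ and $H$ are given by LTL formulas, the tasks of Theorem 2(a) can be performed in triply exponential time. Deciding whether an optimal assumption exists is 3EXPTIME-complete. Theorem 2(c) holds for formulas of size polynomial in $n$, with the bound $2^{2^{2^n}}$.

By the time hierarchy theorem, this problem is strictly harder than ordinary, good-enough and best-effort LTL synthesis.

## 2. Preliminaries

A DPA has states $Q$, an initial state $q_{\rm in}$, a total transition function $\delta:Q\times O\times I\to Q$, and a priority on each state. A run is accepting if the least priority seen infinitely often is even. We assume that all states are reachable.

Let $L_q$ be the language accepted from $q$. Let $q_\sigma(x)$ be the state reached when $\sigma$ plays against $x\in I^*$. The strategy is *positional* if $\sigma(x)$ depends only on $q_\sigma(x)$. It is *finite-state* if a Moore machine computes it. In that case the product of the machine with the DPA recognises $W(\sigma)$.

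We use the following standard results.

- **(F1)** Games with Borel winning conditions are determined [11].
- **(F2)** Parity games on countable graphs with finitely many priorities are positionally determined. A game with $v$ vertices and $d$ priorities can be solved, with strategies, in time $v^{O(d)}$ [9, 17].
- **(F3)** An NBA with $m$ states has an equivalent DPA with $2^{O(m\log m)}$ states and $O(m)$ priorities. It is computable in time polynomial in this bound and the alphabet size [12]. An LTL formula has an NBA of exponential size, computable in exponential time [16].
- **(F4)** Every nonempty set of labellings of $I^*$ definable in monadic second-order logic (MSO) contains a finite-state labelling [14].
- **(F5)** The Bellman equations of a finite discounted Markov decision process have a unique solution, computable in polynomial time by linear programming [13].
- **(F6)** EXPTIME equals alternating polynomial space, and 3EXPTIME equals alternating doubly exponential space [6].

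Our definitions differ from those of [4] in two ways, neither of which affects the results.

*Order of moves.* In [4] the input comes first. Prepending an ignored output gives a specification in our format with the same winning sets. Conversely, prepend an ignored input to one of our specifications. The winning sets become $\bigcup_{i\in I}iX_i$, where the $X_i$ are independently chosen winning sets of the original. Such a union is optimal exactly when every $X_i$ is. Both translations are polynomial and preserve the topological classes above.

*Regularity.* In [4] assumptions are $\omega$-regular. Suppose $L$ and $X$ are $\omega$-regular and $X\subsetneq W(\sigma)$ for some $\sigma$. This condition on $\sigma$ is MSO-definable, so by (F4) a finite-state $\sigma$ satisfies it. Hence an assumption that is optimal among $\omega$-regular sets is optimal among all sets. Conversely, Theorem 2(a) gives an $\omega$-regular optimum whenever any optimum exists.

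## 3. Proof of Theorem 1

### 3.1 Existence for simple specifications

Write $L=U\cup C$ with $U$ open and $C$ closed. By Zorn's lemma, it suffices to show that every nonempty chain $\mathcal X$ of winning sets is bounded above by a winning set.

For each $X\in\mathcal X$ choose $\sigma_X$ with $W(\sigma_X)=X$. In the compact space $O^{I^*}$, let $F_X$ be the closure of $\{\sigma_Y:Y\in\mathcal X,\ Y\supseteq X\}$. These sets are nonempty and nested, so some $\sigma$ belongs to all of them.

Call a finite play *secured* if the controller can continue from it so as to satisfy $L$ on every input. Let $\sigma^+$ follow $\sigma$ until the play is first secured, and then use such a continuation. Clearly $W(\sigma)\subseteq W(\sigma^+)$. We show that every $u\in X\in\mathcal X$ belongs to $W(\sigma^+)$.

Suppose first that $xI^\omega\subseteq Y$ for some prefix $x$ of $u$ and some $Y\in\mathcal X$. For every $Y'\supseteq Y$ in the chain, the play of $\sigma_{Y'}$ on $x$ is secured. This property depends on finitely many values of the strategy, so it also holds for $\sigma\in F_Y$. Hence $u\in W(\sigma^+)$.

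Otherwise, consider any $Y\supseteq X$ in the chain. The play $\sigma_Y[u]$ is in $L$. It is not in $U$, since then $Y$ would contain a neighbourhood of $u$. So it is in $C$. The map $\rho\mapsto\rho[u]$ is continuous and $\sigma\in F_X$, so $\sigma[u]\in C$. Again $u\in W(\sigma^+)$. This proves (a). ∎

### 3.2 A polynomial-time construction

We first maximise the interior of the winning set, and then the remainder.

**Normalisation.** Let $T$ be the set of states from which every word is accepted. Let $Z$ be the set of states from which some accepting run avoids $T$. Both are computable in polynomial time by emptiness tests. The set $T$ is closed under successors, so every state with a successor in $Z$ is itself in $Z$.

The interior of $L$ consists of the words whose run visits $T$. Since $L$ is simple, $L\setminus\operatorname{int}L$ is closed. It therefore consists exactly of the words whose run stays in $Z$, because every prefix of such a word extends to a word of $L\setminus\operatorname{int}L$.

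It follows that a run is accepting exactly when it visits $T\cup Z$ infinitely often. This holds from every state, since all states are reachable. By solving a Büchi game, we compute the set $\mathrm{Win}\supseteq T$ of states from which the controller can win on all inputs, together with a positional strategy $w$ that wins from all of them.

Given nonempty sets $O'(q)\subseteq O$, call $\sigma$ an *$O'$-strategy* if $\sigma(x)\in O'(q_\sigma(x))$ for all $x$. Put $O_0(q)=\{w(q)\}$ on $\mathrm{Win}$ and $O_0(q)=O$ elsewhere. Switching to $w$ on entering $\mathrm{Win}$ turns any strategy into an $O_0$-strategy without shrinking its winning set.

For an $O_0$-strategy $\sigma$,
$$xI^\omega\subseteq W(\sigma)\iff q_\sigma(x)\in\mathrm{Win}.\tag{1}$$
Moreover, $W(\sigma)$ is the disjoint union of the set of inputs whose run visits $\mathrm{Win}$ and the set
$$K(\sigma)=\{u: q_\sigma(u_{<j})\in Z\setminus\mathrm{Win}\text{ for all }j\}.$$

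**An optimisation step.** Let $\lambda=1/(2|I|)$. For $B\subseteq Q$ put
$$J_B(\sigma)=\sum_{x\,:\,q_\sigma(x)\in B}\lambda^{|x|}.$$
Given $O'$ and $B$, use (F5) to solve
$$V(q)=\mathbf 1_B(q)+\lambda\max_{o\in O'(q)}\sum_{i\in I}V(\delta(q,o,i)).$$
Let $O''(q)$ be the set of maximising outputs. For $o\in O'(q)$, the quantity
$$\ell(q,o)=V(q)-\mathbf 1_B(q)-\lambda\sum_iV(\delta(q,o,i))$$
is nonnegative, and vanishes exactly when $o\in O''(q)$. For an $O'$-strategy $\sigma$, telescoping gives
$$V(q_{\rm in})-J_B(\sigma)=\sum_x\lambda^{|x|}\ell(q_\sigma(x),\sigma(x)).$$
So the maximisers of $J_B$ among the $O'$-strategies are exactly the $O''$-strategies.

**The algorithm.**

1. Apply the optimisation step to $(O_0,\mathrm{Win})$, obtaining $O_1$.
2. Compute the set $Y$ of states that start an infinite path inside $Z\setminus\mathrm{Win}$ using only outputs allowed by $O_1$.
3. Apply the optimisation step to $(O_1,Y)$, obtaining $O_2$.
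4. Return any positional $O_2$-strategy $\sigma$.

**Correctness.** A state with an $O_1$-successor in $Y$ lies in $Z$ and not in $\mathrm{Win}$, so it lies in $Y$. Thus the function $V$ of step 3 is zero outside $Y$, while it is at least $1$ on $Y$. Consequently, for $q\in Y$, every output in $O_2(q)$ has a successor in $Y$. These facts give
$$q_\sigma(x)\in Y\iff x\text{ is a prefix of a word in }K(\sigma).\tag{2}$$
The implication from right to left holds for every $O_1$-strategy, by the definition of $Y$.

Suppose $W(\sigma)\subseteq W(\rho)$, where we may assume that $\rho$ is an $O_0$-strategy. By (1), $q_\sigma(x)\in\mathrm{Win}$ implies $q_\rho(x)\in\mathrm{Win}$. Since $\sigma$ maximises $J_{\mathrm{Win}}$ and all weights are positive, the converse also holds. Hence $\rho$ maximises $J_{\mathrm{Win}}$ and is an $O_1$-strategy. The two strategies visit $\mathrm{Win}$ on the same inputs, so $K(\sigma)\subseteq K(\rho)$.

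By (2), $q_\sigma(x)\in Y$ now implies $q_\rho(x)\in Y$. Since $\sigma$ maximises $J_Y$ among the $O_1$-strategies, the converse holds too. If $u\in K(\rho)$, the run of $\rho$ on $u$ stays in $Y$. So does the run of $\sigma$, and $u\in K(\sigma)$. Therefore $W(\rho)=W(\sigma)$, which proves (b). ∎

### 3.3 Sharpness

Let each output carry a bit $\mathit{stop}$. Let $|I|\ge2$ and fix $\iota\in I$. Define
$$L_{\rm stop}=\neg\mathit{stop}\ \mathsf U\ (\mathit{stop}\wedge\mathsf G\,\iota).$$
The controller must eventually stop, and all inputs from its first stop onward must be $\iota$. This is the intersection of the open set $\mathsf F\,\mathit{stop}$ and the closed set $\mathsf G(\mathit{stop}\to\mathsf G\iota)$. A deterministic Büchi automaton needs only the states "waiting", "stopped" and "failed".

The winning sets are the sets $E\iota^\omega$, where $E\subseteq I^*$ is any antichain for the prefix order. Here $E$ is the set of words at which the strategy first stops. If $E$ is empty, replace it by $\{\varepsilon\}$. Otherwise replace some $x\in E$ by all the words $xi$ with $i\in I$. This loses no input and gains $xi\iota^\omega$ for $i\ne\iota$. So no winning set is maximal.

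Now let $K$ be any language that is not simple. Then $K\setminus\operatorname{int}K$ is not closed, so it has a limit point $z$ outside it. Since $z\notin\operatorname{int}K$, we have $z\notin K$. Choose $y_k\in K\setminus\operatorname{int}K$ agreeing with $z$ on the first $k$ letters. Choose $y_{k,m}\notin K$ agreeing with $y_k$ on the first $m$ letters. Map a play to

- $z$, if it never stops;
- $y_k$, if it first stops in round $k$ and all inputs from then on are $\iota$;
- $y_{k,m}$, if it first stops in round $k$ and $m\ge k$ is least such that the input in round $m$ is not $\iota$.

The first $j$ rounds determine the first $j$ letters of the image, so the map is continuous. The preimage of $K$ is $L_{\rm stop}$. This proves (c). ∎

## 4. Upper bounds

We certify that a strategy is optimal by recording how to refute its rivals. As in the complementation of tree automata [10, 9], the certificate is a positional strategy.

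A refutation must make the candidate win and the rival lose. This is a conjunction of two parity conditions, which in general requires memory. We avoid that cost by using the fact that the first condition depends only on the input word.

### 4.1 Positional refutations

Fix a DPA for $L$ and a set $X\subseteq I^\omega$. A *position* is a triple $(x,q,o)\in I^*\times Q\times O$. It is *bad* if no strategy $\rho$ with $\rho(\varepsilon)=o$ covers $\{u:xu\in X\}$ for the specification $L_q$.

A *trail* is a sequence of positions $(x_k,q_k,o_k)_{k\ge0}$ such that, for some inputs $i_k$,
$$x_{k+1}=x_ki_k,\qquad q_{k+1}=\delta(q_k,o_k,i_k).$$
Its *limit* is the infinite word $x_0i_0i_1\cdots$. The trail is *refuting* if its limit is in $X$ and the run $(q_k)$ is rejecting. Whether a trail is refuting is unchanged by deleting finitely many initial positions.

A *refutation map* for $X$ is a partial function $g$ from positions to $I$ with two properties.

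- **(R1)** If $g(x,q,o)=i$, then $(xi,\delta(q,o,i),o')\in\operatorname{dom}g$ for every $o'\in O$.
- **(R2)** Every trail that follows $g$, meaning that $i_k=g(x_k,q_k,o_k)$ for all $k$, is refuting.

**Lemma 4.** The domain of a refutation map contains only bad positions. If $X$ is Borel, some refutation map is defined on all bad positions.

*Proof.* Start at $(x,q,o)\in\operatorname{dom}g$ and play $g$ against any $\rho$ with $\rho(\varepsilon)=o$. By (R1) this yields an infinite trail. By (R2) it gives a word $u$ with $xu\in X$ and $\rho[u]\notin L_q$. This proves the first claim.

For the second, fix a bad position $p=(x,q,o)$. Consider the game that builds a trail from $p$. The environment chooses each $i_k$, the controller chooses each $o_{k+1}$, and the environment wins if the trail is refuting. The controller has no winning strategy because $p$ is bad. By (F1), the environment has a winning strategy $f$.

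Let $D$ be the set of all words $x_k$ that occur on trails from $p$ consistent with $f$. We claim:

> If $u$ extends $x$ and all its prefixes of length at least $|x|$ are in $D$, then $u\in X$.

Indeed, consider the finite trails from $p$ that are consistent with $f$ and whose words are prefixes of $u$. They form an infinite tree, which is finitely branching because $O$ is finite. By König's lemma there is an infinite trail consistent with $f$ whose limit is $u$. It is refuting, so $u\in X$.

Now change the environment's objective to: all $x_k$ lie in $D$, and $(q_k)$ is rejecting. This is a parity game on a countable graph. The environment's vertices are the positions, and leaving $D$ leads to a losing sink. The strategy $f$ wins it from $p$, so by (F2) some positional strategy does too. Let $g_p$ be the restriction of that strategy to the positions reachable from $p$ under it. Then $g_p$ satisfies (R1), and by the claim it satisfies (R2).

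Finally, enumerate the bad positions as $p_0,p_1,\ldots$. For a bad $p$, let $r(p)$ be the least $r$ with $p\in\operatorname{dom}g_{p_r}$, and put $g(p)=g_{p_{r(p)}}(p)$. Then (R1) holds. Along a trail following $g$, the index $r$ never increases. So the trail eventually follows a single $g_{p_r}$ and is refuting. ∎

**Lemma 5.** A strategy $\sigma$ is optimal if and only if some refutation map $g$ for $W(\sigma)$ satisfies:

- **(R3)** Every trail that starts at a position $(\varepsilon,q_{\rm in},o)$, has an accepting run, and has its limit outside $W(\sigma)$, meets $\operatorname{dom}g$.

*Proof.* Suppose that $g$ exists and $W(\sigma)\subsetneq W(\rho)$. Take $u\in W(\rho)\setminus W(\sigma)$. By (R3), the trail of $\rho$ on $u$ meets $\operatorname{dom}g$, so it contains a bad position. But the continuation of $\rho$ from that position shows that it is not bad, a contradiction.

Conversely, let $\sigma$ be optimal. The set $W(\sigma)$ is Borel, being a continuous preimage of $L$. Take $g$ defined on all bad positions. Suppose that a trail $(u_{<k},q_k,o_k)_k$ violates (R3). None of its positions is bad. So for each $k$ there is a strategy $\rho_k$ with $\rho_k(\varepsilon)=o_k$ that covers $\{v:u_{<k}v\in W(\sigma)\}$ for $L_{q_k}$. Define
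$$\rho(u_{<k})=o_k,\qquad \rho(u_{<k}\,i\,y)=\rho_k(iy)\quad\text{for }i\ne u_k,\ y\in I^*.$$
Then $\rho$ wins on $u$. Every word in $W(\sigma)$ first differs from $u$ in some round $k$, and $\rho$ wins on it by the choice of $\rho_k$. So $W(\rho)\supsetneq W(\sigma)$, a contradiction. ∎

### 4.2 Proof of Theorem 2(a)

Let $\Lambda$ be the set of pairs $(o,\gamma)$, where $o\in O$ and $\gamma$ is a partial function from $Q\times O$ to $I$. It has exponential size. A pair $(\sigma,g)$ is the same thing as a labelling $I^*\to\Lambda$, given by $x\mapsto(\sigma(x),g(x,\cdot,\cdot))$.

By Lemma 5, we seek a labelling that satisfies (R1)–(R3) for $X=W(\sigma)$, together with $H\subseteq W(\sigma)$. Every violation is witnessed on a single branch $u$. Write $\gamma_k=g(u_{<k},\cdot,\cdot)$. A nondeterministic automaton reading the labels and inputs along $u$ can simulate the DPA on $\sigma[u]$ and detect violations as follows.

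- **Failure of (R1).** Guess $k,q,o,o'$ such that $\gamma_k(q,o)=u_k$ and $\gamma_{k+1}(\delta(q,o,u_k),o')$ is undefined.
- **Failure of (R2).** Guess a starting round, a starting state and successive outputs, forming a trail along $u$. Check that it follows $g$, and that either its run is accepting or $\sigma[u]\notin L$.
- **Failure of (R3).** Guess a trail along $u$ starting at $q_{\rm in}$ in round $0$. Check that it avoids $\operatorname{dom}g$, that its run is accepting, and that $\sigma[u]\notin L$.
- **Failure of $H\subseteq W(\sigma)$.** Check that $u\in H$ and $\sigma[u]\notin L$.

Each test tracks at most two automaton states and at most two parity conditions. An NBA verifies a conjunction of two parity conditions with polynomial overhead. It guesses the two least recurring priorities and a time after which no smaller ones occur, and checks that both recur. So one NBA over $\Lambda\times I$, with polynomially many states, recognises all violating branches.

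Determinise and complement this NBA using (F3). The result has exponentially many states and polynomially many priorities. Play the parity game on it in which one player chooses labels and the other chooses inputs. The first player's winning strategies are exactly the required labellings.

By (F2), the game can be solved in exponential time. A positional winning strategy gives a Moore machine of exponential size for $\sigma$. Its product with the DPA for $L$ recognises $W(\sigma)$. ∎

For LTL, (F3) gives a DPA for $L$ of doubly exponential size and an NBA for $H$ of exponential size. The upper bound in Theorem 3 follows.

## 5. Lower bounds

We let the controller choose between two modes. In the first it commits to a tree. In the second it can win on all branches of a tree exactly when that tree fails to encode an accepting computation. We use $L_{\rm stop}$ to make sure that the second mode is never optimal itself.

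### 5.1 Combining two specifications

Let $P$ and $R$ be specifications over the same alphabets. Assume that $|I|\ge2$, that $\iota\in I$, and that outputs carry bits $\mathit{mode}$ and $\mathit{stop}$. Define
$$L(P,R)=(\neg\mathit{mode}\wedge\iota\wedge\mathsf XP)\ \vee\ (\mathit{mode}\wedge\iota\wedge\mathsf XR)\ \vee\ (\mathit{mode}\wedge\neg\iota\wedge\mathsf XL_{\rm stop}).$$
If $P$ and $R$ are closed, then $L(P,R)$ is the intersection of an open and a closed set.

**Lemma 6.** The optimal assumptions for $L(P,R)$ are exactly the sets $\iota X$, where $X$ is optimal for $P$ and not sufficient for $R$.

*Proof.* According to the first mode bit, a winning set has one of the forms
$$\iota X\qquad\text{or}\qquad\iota Y\cup\bigcup_{i\ne\iota}iZ_i.$$
Here $X$, $Y$ and the $Z_i$ are arbitrary winning sets of $P$, $R$ and $L_{\rm stop}$, respectively.

A set of the second form is never maximal, because each $Z_i$ can be enlarged. The set $\iota X$ is strictly contained in another set of the first form exactly when $X$ is not optimal for $P$. It is strictly contained in a set of the second form exactly when $X$ is sufficient for $R$, since the $Z_i$ can be chosen nonempty. ∎

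### 5.2 Computation trees

We use one-tape alternating Turing machines in the following standard normal form. In each step the universal player picks a bit $d$, and then the existential player picks a bit $e$. These bits, the state and the scanned symbol determine the move. Halting configurations repeat forever. A word $w$ is accepted if the existential player can force the accepting state. Under all choices, the head stays within the first $s(|w|)\ge|w|$ cells.

Fix such a machine $M$, a nonempty word $w$, and a width $S\ge s(|w|)+2$. A configuration is written as $\#$ followed by $S-1$ cells, with the state attached to the scanned cell. Let $\Delta$ be the alphabet of these words.

There is a function $F:\Delta^3\times\{0,1\}^2\to\Delta$ such that $F(l,c,r,d,e)$ is the next content of a cell containing $c$, with neighbours $l$ and $r$, under the choices $d,e$. The right neighbour of the last cell is $\#$, and we set $F(l,\#,r,d,e)=\#$.

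Put
$$A=(\Delta^3\times\{0,1\}^2)\cup\{\mathit{end}\},\qquad I=A\times\{0,1\}.$$
An input $(a_j,\pi_j)$ consists of a *label* and a *direction*. When $a_j\ne\mathit{end}$, write $a_j=(l_j,c_j,r_j,d_j,e_j)$.

An input word is *valid* if $\mathit{end}$ occurs, first at a position $m\ge1$, and the following hold.

- **(V1)** For $j<\min(m,S)$, the symbol $c_j$ is symbol number $j$ of the initial configuration, counting from $0$.
- **(V2)** For $j+1<m$, we have $r_j=c_{j+1}$ and $l_{j+1}=c_j$. If $c_j=\#$, then $d_{j+1}=\pi_j$. If neither $c_j$ nor $c_{j+1}$ is $\#$, then $(d_{j+1},e_{j+1})=(d_j,e_j)$.
- **(V3)** For $j+S<m$, we have $c_{j+S}=F(a_j)$.
- **(V4)** The symbol $c_{m-1}$ carries the accepting state.

A *tree* is a map $t:\{0,1\}^*\to A$. Its set of branches is
$$\operatorname{Br}(t)=\{(t(\pi_{<j}),\pi_j)_{j\ge0}:\pi\in\{0,1\}^\omega\}.$$
The tree is *valid* if all its branches are.

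**Lemma 7.** A valid tree exists if and only if $M$ accepts $w$. If $M$ cannot reach the accepting state in fewer than $\theta$ steps, then the first $\theta$ labels of any valid word differ from $\mathit{end}$.

*Proof.* In a valid word, cut $c_0\cdots c_{m-1}$ into rows of length $S$, the last possibly incomplete. We claim that row $k$ is a prefix of the configuration reached by the choices $(\pi_{hS},e_{hS+1})$ for $h<k$.

For $k=0$ this is (V1). If row $k+1$ is nonempty, then row $k$ is complete, and (V3) shows that row $k+1$ begins with $\#$. By (V2), all tape cells of row $k$ record their correct neighbours and the same choices $(\pi_{kS},e_{kS+1})$. Now (V3) gives the claim for $k+1$.

By (V4), this computation reaches the accepting state in its last row. This proves the second assertion.

In a valid tree, $e_{kS+1}$ depends only on $\pi_0,\ldots,\pi_{kS}$. Setting $\pi_j=0$ whenever $S\nmid j$ therefore gives a winning existential strategy.

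Conversely, given a winning existential strategy, write out the configurations along each branch. Take $\pi_{kS}$ as the universal choice in step $k$, and record it with the existential reply in the tape cells of row $k$. After the first accepting symbol, label everything $\mathit{end}$. This is a valid tree. ∎

A small automaton can check validity if it is given a timer. Let
$$\mathcal T_S=\{0^\omega\}\cup0^*1^S0^\omega.$$
We build a deterministic automaton $\mathcal C$ that reads an input word together with a bit sequence $\tau$. On the positions before the first $\mathit{end}$, it makes three checks.

1. It checks (V2), and it checks (V1) for $j\le|w|$.
2. If $\tau_0=1$, it checks that $c_j$ is blank whenever $j>|w|$ and $\tau_j=1$.
3. At the first $j$ with $\tau_j=1$, it stores $F(a_j)$. It compares this with $c_k$ at the first $k>j$ with $\tau_k=0$.

On reading the first $\mathit{end}$, it enters a sink $\mathit{ok}$ if no check has failed and (V4) holds. Otherwise it enters a different sink. The automaton is computable in time polynomial in $|w|$ and does not depend on $S$. By construction,
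$$u\text{ is valid}\iff\mathcal C\text{ reaches }\mathit{ok}\text{ on }(u,\tau)\text{ for every }\tau\in\mathcal T_S.\tag{3}$$

### 5.3 Hardness for automata

Besides $\mathit{mode}$ and $\mathit{stop}$, let the output in round $j$ contain a predicted label $\hat a_j$, a predicted direction $\hat\pi_j$, and a timer bit $\tau_j$.

Let $P$ require $\hat a_j=a_j$ for all $j$. Every strategy determines a tree $t$, obtained by feeding it its own predicted labels along each sequence of directions. Its winning set is $\operatorname{Br}(t)$. Every tree arises in this way, and distinct trees have incomparable sets of branches. So the optimal assumptions for $P$ are exactly the sets $\operatorname{Br}(t)$.

Call round $j$ a *deviation* if $\hat\pi_j\ne\pi_j$. Let $R$ require that:

- **(i)** $\tau\in\mathcal T_S$;
- **(ii)** if $\mathcal C$ is in state $\mathit{ok}$ after reading rounds $0,\ldots,j-1$, then one of those rounds is a deviation.

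Both $P$ and $R$ are closed.

**Lemma 8.** The set $\operatorname{Br}(t)$ is sufficient for $R$ if and only if $t$ is not valid.

*Proof.* Suppose $t$ is not valid. By (3), there are a branch with directions $\pi$ and a timer $\tau\in\mathcal T_S$ on which $\mathcal C$ never reaches $\mathit{ok}$. Output $\hat\pi=\pi$ and this $\tau$, regardless of the inputs. Any branch of $t$ agrees with the chosen one before its first deviation. So this strategy covers $\operatorname{Br}(t)$.

Conversely, let $\rho$ cover $\operatorname{Br}(t)$. Follow its predicted directions through $t$ to obtain a branch $u$ with no deviation. By (i), the timer produced on $u$ belongs to $\mathcal T_S$. By (ii), $\mathcal C$ never reaches $\mathit{ok}$. By (3), $u$ is not valid. ∎

Lemmas 6 and 8 show that
$$\text{the optimal assumptions for }L(P,R)\text{ are the sets }\iota\operatorname{Br}(t)\text{ with }t\text{ valid}.\tag{4}$$
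By Lemma 7, one exists exactly when $M$ accepts $w$.

By (F6), we may fix a polynomial-space machine $M$ for an EXPTIME-complete language, and take $S=s(|w|)+2$. The alphabets depend only on $M$. Both $P$ and $R$ have deterministic safety automata computable in polynomial time. Hence $L(P,R)$ has a deterministic Büchi automaton computable in polynomial time. This proves Theorem 2(b). ∎

### 5.4 Hardness for LTL

Now let $M$ use doubly exponential space. Choose $n\ge1$, polynomial in $|w|$, so that
$$N=2^n,\qquad S=N\cdot2^N\ge s(|w|)+2.$$
We replace $R$ by a closed specification $R'$ that has a short LTL formula and still satisfies Lemma 8. The construction uses nested counters checked on side branches, a technique going back to Vardi and Stockmeyer [15]; see also [3].

Labels are encoded by propositions. If $|A|$ is not a power of two, we pad $A$ with extra labels treated as $\mathit{end}$. Then $P$ has a constant-size formula, and deviation is a propositional formula $\mathit{dev}$.

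Add one output proposition for each state of $\mathcal C$. A safety formula $\mathrm{Run}$ of polynomial size says that, in each round $j$, these propositions name the state of $\mathcal C$ after rounds $0,\ldots,j-1$. Condition (ii) then becomes $\neg(\neg\mathit{dev}\ \mathsf U\ \mathit{ok})$.

It remains to handle condition (i). While $\tau=1$, the controller will list all $N$-bit numbers, least significant bit first. Add output propositions $\beta$ for the current bit, $\kappa$ for the carry, and $\xi_0,\ldots,\xi_{n-1}$ for the index of the bit. Put
$$\mathit{zero}=\bigwedge_i\neg\xi_i,\qquad\mathit{last}=\bigwedge_i\xi_i,\qquad\mathit{init}=\mathit{zero}\wedge\neg(\neg\mathit{last}\ \mathsf U\ \beta).$$
Writing $\oplus$ for exclusive or, consider the following formulas.

- **(T1)** $\mathsf G\big((\tau\wedge\mathsf X\neg\tau)\to\mathsf{XG}\neg\tau\big)$.
- **(T2)** $(\tau\to\mathit{init})\wedge\mathsf G\big((\neg\tau\wedge\mathsf X\tau)\to\mathsf X\,\mathit{init}\big)$.
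- **(T3)** $\mathsf G\big(\tau\to\bigwedge_i(\mathsf X\xi_i\leftrightarrow(\xi_i\oplus\bigwedge_{h<i}\xi_h))\big)$.
- **(T4)** $\mathsf G\big((\tau\wedge\mathit{zero})\to\kappa\big)\wedge\mathsf G\big((\tau\wedge\neg\mathit{last})\to(\mathsf X\kappa\leftrightarrow(\beta\wedge\kappa))\big)$.
- **(T5)** $\mathsf G\big(\tau\to(\mathsf X\neg\tau\leftrightarrow(\mathit{last}\wedge\beta\wedge\kappa))\big)$.

Consider also the long-range condition
$$\beta_{j+N}=\beta_j\oplus\kappa_j\quad\text{whenever }\tau_j=\tau_{j+N}=1.\tag{5}$$

**Lemma 9.** A bit sequence $\tau$ can be extended by tracks $\xi,\beta,\kappa$ satisfying (T1)–(T5) and (5) if and only if $\tau\in\mathcal T_S$.

*Proof.* Suppose the conditions hold and $\tau\ne0^\omega$. By (T1), the ones of $\tau$ form an interval. By (T2) and (T3), the index starts at $0$ and counts modulo $N$ in this interval. By (T5), the interval consists of whole blocks of length $N$.

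By (T2), the $\beta$-bits of the first block spell $0$. By (T4), the $\kappa$-bits of each block are the carries for adding one. By (5), successive blocks therefore spell successive integers. By (T5), the interval ends exactly after the block spelling $2^N-1$. Its length is $N2^N=S$.

Conversely, given $\tau\in\mathcal T_S$, write this counter on its interval of ones, and set all tracks to zero elsewhere. All the conditions hold. ∎

We enforce (5) only at deviations. Define
$$\langle\psi\rangle=\mathsf X\big(\neg\mathit{dev}\ \mathsf U\ (\mathit{dev}\wedge\psi)\big),\qquad\mathit{quiet}=\neg\mathit{dev}\wedge\neg\mathit{zero},$$
$$\mathit{once}=\mathsf X\Big(\mathit{quiet}\ \mathsf U\ \big(\mathit{zero}\wedge(\mathit{dev}\vee\mathsf X(\mathit{quiet}\ \mathsf U\ (\mathit{dev}\wedge\neg\mathit{zero})))\big)\Big).$$
At position $j$, both $\langle\psi\rangle$ and $\mathit{once}$ assert that there is a first deviation $k>j$. The former says that $\psi$ holds at $k$. The latter says that exactly one position in $(j,k]$ satisfies $\mathit{zero}$. Add the formula

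- **(T6)** $\mathsf G\Big(\big(\tau\wedge\langle\tau\rangle\wedge\mathit{once}\wedge\bigwedge_i(\xi_i\leftrightarrow\langle\xi_i\rangle)\big)\to\big(\langle\beta\rangle\leftrightarrow(\beta\oplus\kappa)\big)\Big)$.

Given (T1) and (T3), the premise of (T6) holds at $j$ exactly when $\tau_j=\tau_{j+N}=1$ and the first deviation after $j$ is at $j+N$. Indeed, equality of the indices makes $k-j$ a multiple of $N$, and $\mathit{once}$ makes it equal to $N$.

Let $R'$ be the conjunction of (T1)–(T6), $\mathrm{Run}$ and $\neg(\neg\mathit{dev}\ \mathsf U\ \mathit{ok})$. It is computable in polynomial time. It is closed, since every violation is determined by a finite prefix.

**Lemma 10.** The set $\operatorname{Br}(t)$ is sufficient for $R'$ if and only if $t$ is not valid.

*Proof.* If $t$ is not valid, use the strategy from Lemma 8. In addition, output the true run of $\mathcal C$ and the tracks given by Lemma 9. Condition (5) holds on every play, so (T6) does too.

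Conversely, let $\rho$ cover $\operatorname{Br}(t)$, and let $u$ be the branch that follows its predicted directions. We show that $\rho[u]$ satisfies (5).

Suppose $\tau_j=\tau_{j+N}=1$ on this play. Take a branch $u'$ of $t$ whose directions first differ from those of $u$ in round $j+N$. Outputs precede inputs, so $\rho[u']$ and $\rho[u]$ have the same outputs up to and including that round. On $\rho[u']$, that round is the first deviation. Since $\rho[u']\in R'$, formula (T6) at position $j$ gives $\beta_{j+N}=\beta_j\oplus\kappa_j$. The same equation therefore holds on $\rho[u]$.

By Lemma 9, the timer on $\rho[u]$ belongs to $\mathcal T_S$. This play has no deviation, so $\mathcal C$ never reaches $\mathit{ok}$. By (3), $u$ is not valid. ∎

Thus (4) also holds for the polynomial-size formula $L(P,R')$. Lemma 7 and (F6) give 3EXPTIME-hardness.

### 5.5 Size bounds

Take a deterministic machine $M$ that, on an input of length $n$, runs through all values of a binary counter and then accepts. Use a counter of $n$ bits in the automaton construction, and of $2^{2^n}$ bits in the LTL construction. Acceptance takes at least $\theta$ steps, where $\theta=2^n$ or $\theta=2^{2^{2^n}}$, respectively.

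The resulting specifications have size polynomial in $n$ and have optimal assumptions. By (4), each optimal assumption is $\iota\operatorname{Br}(t)$ for a valid tree $t$.

Suppose that an NBA with at most $\theta$ states recognises this set. Take an accepting run on some word $\iota u$. By Lemma 7, the first $\theta$ labels of $u$ differ from $\mathit{end}$, and the run repeats a state while reading them. Pumping gives branches of $t$ with arbitrarily long prefixes containing no $\mathit{end}$. By König's lemma, $t$ has a branch with no $\mathit{end}$, contradicting validity. So every such NBA has more than $\theta$ states.

Finally, an optimal strategy must choose the mode that leads to $P$. If it has a Moore machine with $k$ states, then its winning set has an NBA with $k+1$ states. This NBA reads $\iota$, then simulates the machine and checks its predicted labels. Hence $k\ge\theta$.

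This proves Theorem 2(c) and completes the proof of Theorem 3. ∎
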